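\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Cantor}{2^\omega}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\title[Polylogarithmic deficiency and the $K$-degrees]{Polylogarithmic randomness deficiency\\ is cofinal in the $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D32; Secondary 68Q30}
\keywords{Kolmogorov complexity, $K$-degree, $C$-degree, randomness deficiency}
\begin{document}
\begin{abstract}
For every $\eps>0$, every $K$-degree has an upper bound $B$ with
$K(B\restr n)\geq n-\eps\log^2n-O(1)$. The same holds in the $C$-degrees
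with $\log^3n$ in place of $\log^2n$, which proves a conjecture of Zhao.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ denote prefix-free Kolmogorov complexity. The \emph{deficiency}
of a binary word $\sigma$ is
\[
 D(\sigma)=|\sigma|-K(\sigma).
\]
A sequence $X\in\Cantor$ is $1$-random exactly when $D(X\restr n)\leq O(1)$.
It has effective Hausdorff dimension one exactly when
$D(X\restr n)\leq o(n)$. Following Downey, Hirschfeldt and
LaForte~\cite{DHL}, put
\[
 A\leq_K B\quad\Longleftrightarrow\quad
 K(A\restr n)\leq K(B\restr n)+O(1),
\]
and define $\leq_C$ in the same way from plain complexity $C$.
These preorders induce the \emph{$K$-degrees} and the \emph{$C$-degrees}.

Upper bounds in the $K$-degrees are scarce. For example, Miller and
Yu~\cite{MY} showed that the two halves of a $1$-random sequence have none
in common. Miller and Nies~\cite[Question~9.8]{MN} asked whether
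\begin{equation}\label{eq:question}
 \text{every $A\in\Cantor$ has a $1$-random $K$-upper bound.}
\end{equation}
There has been recent progress around this question. Liu~\cite{Liu} proved
that no $K$-degree is maximal. Barmpalias and Liu~\cite{BL} refuted the
analogue of~\eqref{eq:question} for the stronger relation of
$rK$-reducibility. The closest earlier result is due to
Zhao~\cite[Theorem~1.1]{Zhao}: every $A$ has a $K$-upper bound that computes
$A$ and has effective dimension one. That theorem bounds the deficiency by
$o(n)$ and states no rate. Our main result makes the bound polylogarithmic.

\begin{theorem}\label{thm:main}
For every $A\in\Cantor$ and $\eps>0$, there is $B\in\Cantor$ such that
$A\leq_KB$, $A\leq_TB$, and
\[
 K(B\restr n)\geq n-\eps\log^2n-O(1).
\]
\end{theorem}

Zhao~\cite[Section~4.3]{Zhao} conjectured that dimension one is also cofinal
in the $C$-degrees. Changing one parameter in our construction proves a
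stronger statement.

\begin{theorem}\label{thm:plain}
For every $A\in\Cantor$ and $\eps>0$, there is $B\in\Cantor$ such that
$A\leq_CB$, $A\leq_KB$, $A\leq_TB$, and
$K(B\restr n)\geq n-\eps\log^3n-O(1)$.
\end{theorem}

Statement~\eqref{eq:question}, which asks for bounded deficiency, remains
open.

From Zhao's proof we take an interval code and the overall plan: the source
is copied except during repairs, and a repair is flagged by a marker and
stores a shortest conditional program. The new ingredient is the way in which
a repair begins. We pass from a prefix of the source to a much more complex
word of the same length, losing only $O(1)$ bits of complexity at each
intermediate length. This is done by repeated online matching in a tower of
expanders. Online matching in expanders goes back to Feldman, Friedman and
Pippenger~\cite{FFP}, and Musatov, Romashchenko and Shen~\cite{MRS} applied it
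to Kolmogorov complexity. The towers of $2$-lifts are those of Bilu and
Linial~\cite{BiL} and of Marcus, Spielman and Srivastava~\cite{MSS}.

Section~\ref{sec:trees} proves two lemmas about finite trees.
Section~\ref{sec:main} gives the construction and proves
Theorem~\ref{thm:main}. Section~\ref{sec:further} draws some consequences
and completes the proof of Theorem~\ref{thm:plain}.

\subsection{Preliminaries}

Logarithms are binary. For a word or sequence $X$, we abbreviate $X\restr n$
to $X_n$, and $\preceq$ is the prefix relation. We use standard facts
from~\cite{DH}. Let $L=2^\ell\geq2$. For words with $|\sigma\tau|\leq2L$,
\begin{equation}\label{eq:basic}
\begin{gathered}
 K(\sigma\tau)=K(\sigma)+K(\tau\mid\sigma)+O(\ell),\qquad
 D(\sigma)\leq D(\sigma\tau)+O(\ell),\\
 |C(\sigma)-K(\sigma)|\leq c_0\ell,
\end{gathered}
\end{equation}
where the integer $c_0$ and the implied constants are absolute. The
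\emph{coding theorem} says that a nonnegative left-r.e.\ function on words
with finite sum is $O(2^{-K(\sigma)})$.

In the tree $2^{\leq L}$, the \emph{leaves of $\sigma$} are its extensions of
length $L$. For a function $f\geq0$ on a part of this tree, put
$\|f\|=\sum_\sigma2^{-|\sigma|}f(\sigma)$. If $F\geq0$ is defined on the
leaves of $\pi$ and $\sigma\succeq\pi$, let $F[\sigma]$ be the mean of $F$ over
the leaves of $\sigma$. Put
$F^*(x)=\max_{\pi\preceq\sigma\preceq x}F[\sigma]$. By Doob's maximal
inequalities, $F^*>b$ on a fraction at most $F[\pi]/b$ of the leaves of $\pi$,
and $(F^*)^2[\pi]\leq4F^2[\pi]$.

A \emph{$2$-lift} of a graph replaces each vertex by a pair of vertices and
each edge by a perfect matching between the corresponding pairs. We quote two
results.

\begin{lemma}[{\cite[Theorem~5.3 and proof of Theorem~5.5]{MSS}}]\label{lem:lift}
For $q\geq3$, every $q$-regular bipartite graph has a $2$-lift whose spectrum
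consists of the old spectrum together with eigenvalues of absolute value at
most $2\sqrt{q-1}$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~1.2]{Zhao}}]\label{lem:interval}
Suppose that $\nu$ is a recursive probability measure on $\Cantor$ giving each
cylinder $[\tau]$ measure at most $2\cdot2^{-|\tau|}$. Then for each
$A\in\Cantor$ there is $X$ in the support of $\nu$ such that from $X_n$ one can
compute, uniformly in $n$, a list of at most four words that includes $A_n$.
\end{lemma}

In this situation $A\leq_KX$ and $A\leq_CX$. Also $A\leq_TX$, because $A$ is a
path through an $X$-recursive tree with at most four paths.

\section{Matching and stopping on a tree}\label{sec:trees}

Write $[q]=\{1,\ldots,q\}$. Let $\phi_1,\ldots,\phi_q$ be automorphisms of the
rooted tree $2^{\leq m}$, and let $r\geq2$. A \emph{cell} is an element of
$[q]^r\times2^m$. The \emph{cells of} $x\in2^m$ are
\[
 (\alpha,\phi_{\alpha(j)}(x))\qquad(\alpha\in[q]^r,\ j\in[r]).
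\]
There are only $q^r$ cells per word. The first lemma shows that the members of
a small growing set can each keep nearly $r$ times that many.

\begin{lemma}\label{lem:match}
For every $r$ there are $q$ and a rational $\delta>0$ with the following
property. Given $m$, one can compute $\phi_1,\ldots,\phi_q$ and an online
procedure which, as a set $W\subseteq2^m$ with $|W|\leq\delta2^m$ is
enumerated, permanently assigns to each member of $W$ at least $0.9\,rq^r$ of
its cells. No cell is assigned to two words.
\end{lemma}

\begin{proof}
Choose a power of two $q$ and a rational $\delta>0$ with
$r(2\delta+4/q)\leq1/40$. We first arrange that the operator
$(\Phi v)(z)=\frac1q\sum_av(\phi_a^{-1}(z))$ has Euclidean norm at most
$2/\sqrt q$ on functions of mean zero on $2^m$. For $m\leq\log q$, let the
$\phi_a$ run equally often through all bitwise translations, so that $\Phi$
takes the mean. For $m=\log q$, the bipartite graph with edges
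$(x,\phi_a(x))$ is complete. A $2$-lift of such a graph extends every $\phi_a$
by one level, so Lemma~\ref{lem:lift} handles all larger $m$. Suitable
automorphisms can be found by exhaustive search.

Say that $(\alpha,j)$ is \emph{blocked for $x$ by} $Z\subseteq2^m$ if
$\phi_{\alpha(j)}(x)\in\phi_{\alpha(j')}(Z)$ for some $j'\neq j$. Let
$\kappa_Z(x)$ be the fraction of pairs so blocked. Distinct coordinates of a
uniform $\alpha$ are independent, so $\kappa_Z\leq r\Phi^{\mathsf T}\Phi1_Z$.
Hence, if $|Z|\leq2\delta2^m$,
\begin{equation}\label{eq:collision}
 \sum_{x\in Z}\kappa_Z(x)\leq r\|\Phi1_Z\|_2^2
 \leq r\left(\frac{|Z|}{2^m}+\frac4q\right)|Z|\leq\frac{|Z|}{40}.
\end{equation}

Let $\overline W$ be the least $Z\supseteq W$ such that $\kappa_Z\leq1/20$
outside $Z$. Since $\kappa_Z$ increases with $Z$, this set is obtained by adding
violating words one at a time, and it increases with $W$. We have
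$|\overline W|\leq2|W|$. Otherwise the additions would pass through a set $Z$
of size $2|W|>0$, half of whose members have $\kappa_Z>1/20$, contrary
to~\eqref{eq:collision}.

We assign cells to all of $\overline W$. Suppose that it grows from $Z$ to the
disjoint union $Z\cup Y$. Then $\kappa_Z\leq1/20$ on $Y$, and
by~\eqref{eq:collision} some $x\in Y$ has $\kappa_Y(x)\leq1/20$. Give $x$ the
cells that come from pairs blocked by neither $Z$ nor $Y$. They are distinct
because $x\in Y$. None is a cell of another member of $Z\cup Y$, because each
$\phi_a$ is injective. Remove $x$ from $Y$ and repeat, keeping $Z$ fixed, until
$Y$ is empty.
\end{proof}

The second lemma covers the places where a growing function is large. Fix
$L=2^\ell$, a word $\pi\in2^{\leq L}$, and integers $a\geq2$ and
$\gamma\geq20$. Put $b=a\gamma^{2\ell+2}$. The \emph{threshold} of a nonempty
word $\sigma\in2^{\leq L}$ is
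\[
 t(\sigma)=a\gamma^{2(\ell-d)},\qquad
 \text{where $2^d$ is the largest power of two dividing $|\sigma|$.}
\]
Let $F$ be a rational-valued function on the leaves of $\pi$ that changes in
steps. It is initially zero, and at each step each value increases by an
amount in $[0,1]$. Put
\[
 u=\bigl(F+\min\{b,\max\{F^*-b,0\}\}\bigr)^{1/2}.
\]
A proper extension $\sigma$ of $\pi$ is \emph{active} if
$u[\sigma]>\sqrt{t(\sigma)}$. This comparison of algebraic numbers is
decidable, and active words stay active. An active word with no active proper
prefix is \emph{current}. A word that is current at some step is a
\emph{stopping word}, and it \emph{appears} at the step when it becomes active.
When $\sigma$ appears, a leaf $x$ of $\sigma$ is declared \emph{fresh for
$\sigma$} if $F(x)\leq1600\,t(\sigma)$ and $x$ extends no earlier stopping word
with the same threshold. Thus distinct stopping words with the same threshold
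have no fresh leaf in common.

\begin{lemma}\label{lem:stop}
The following hold at every step.
\begin{enumerate}
\item The fraction of leaves of $\pi$ that extend an active word is at most
$8F[\pi]/a$.
\item If $F[\pi]\leq a$ and $\sigma\succeq\pi$ has no active proper prefix,
then $F[\sigma]\leq4b$.
\item At least nine tenths of the leaves of a stopping word are fresh for it.
\item The sum of $t(\sigma)2^{-|\sigma|}$ over the stopping words that have
appeared is at most $32\cdot2^{-|\pi|}F[\pi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal inequalities give $u^2[\pi]\leq2F[\pi]$ and then
\begin{equation}\label{eq:doob}
 (u^*)^2[\pi]\leq8F[\pi].
\end{equation}
This proves (1), since $(u^*)^2>a$ on the leaves of an active word. If
$\tau\succ\pi$ and $F[\tau]\geq2b$, then $u\geq\sqrt b$ on the leaves of
$\tau$, so $\tau$ is active. A mean at most doubles when one bit is appended,
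and (2) follows.

Let $\sigma$ be a stopping word with threshold $t=a\gamma^{2(\ell-d)}$. We claim
that the stopping words $\sigma'\succ\sigma$ with threshold $t$ cover a fraction
at most $1/\gamma$ of the leaves of $\sigma$. Each such $\sigma'$ properly
extends a word $\tau$ of length $|\sigma|+2^d$. This length is divisible by
$2^{d+1}$, so $t(\tau)\leq t/\gamma^2$. Fix $\tau$, and consider the latest step
at which such a $\sigma'\succ\tau$ has appeared. At that step $\tau$ is
inactive, so $u[\tau]\leq\sqrt t/\gamma$, while $u[\sigma']>\sqrt t$ for all the
words $\sigma'\succ\tau$ in question. The claim follows.

In one step $u^2$ increases by at most $2$. So when $\sigma$ appears,
$u[\sigma]\leq\sqrt t+\sqrt2\leq2\sqrt t$. By Markov's inequality,
$F\leq u^2\leq1600t$ on all but one twentieth of its leaves. No earlier stopping
word is a prefix of $\sigma$, so the claim now gives (3).

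The claim also shows that the sum of $2^{|\pi|-|\sigma|}$ over the stopping
words of threshold $t$ is at most $1+\gamma^{-1}+\gamma^{-2}+\cdots\leq2$ times
the fraction of leaves with $(u^*)^2>t$. The thresholds below $u^*(x)^2$ have
sum at most $2u^*(x)^2$. Multiply by $t$, sum over $t$, and
use~\eqref{eq:doob} to get (4).
\end{proof}

\section{Upper bounds of small deficiency}\label{sec:main}

We may assume that $\eps$ is rational. Let $e=2$ for Theorem~\ref{thm:main} and
$e=3$ for Theorem~\ref{thm:plain}. For $j\geq1$, put
\[
 \ell_j=2^j,\qquad L_j=2^{\ell_j},\qquad N_j=\sum_{1\leq i<j}L_i,\qquad
 \beta_j=\lfloor\eps\ell_j^e/20\rfloor.
\]
Then $N_j\leq L_j$. \emph{Block $j$} is the interval $[N_j,N_{j+1})$. We drop
the index $j$ when working inside one block.

\subsection{Idea}

Let $\xi$ be the output built so far, and let $x$ be the next block of the
source. If $D(\xi x)\leq2\beta$, we copy $x$. Otherwise we look for a prefix
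$\sigma\preceq x$ and a word $\rho$ of the same length such that
\[
 D(\xi\rho_n)\leq D(\xi\sigma_n)+O(1)\quad(n\leq|\sigma|),
 \qquad D(\xi\rho)\leq D(\xi\sigma)-c\ell+O(1),
\]
where $c$ is a large constant. A gap of $c\ell$ absorbs every logarithmic error
in the rest of the block. So $\rho$ can be followed by a program for $x$,
incompressible padding, and a marker.

To find $\rho$, give each word $\tau$ the weight $2^{D(\xi\tau)-\beta}$. Each
source word is linked to several candidates of the same length, called hosts,
and we pay the source word the weights of its hosts. By the coding theorem, the
first inequality will hold if the total payment is at most a constant times the
total weight. When the hosts of a word become heavy, the word takes over many of
them for its exclusive use, by Lemma~\ref{lem:match}, and the scheme restarts on
these. Each restart multiplies the number of hosts per word by $r/2$. After
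$O(\ell/\log r)$ restarts there are $L^c$ hosts per word, which produces the gap.

The weights are only approximable from below. A restart can therefore be
superseded by one at a shorter word, and the same hosts are then paid for again.
Lemma~\ref{lem:stop} bounds these repeated payments, at the price of using a
range of weights of ratio $L^{O(1)}$. Successive restarts use successive ranges,
so the total payment does not grow with their number. The largest weight used is
$L^{O(\ell/\log r)}$, which accounts for the bound $\eps\log^2n$.

\subsection{Construction}

Fix an integer $c\geq2c_0+2$ that is large compared with the constants
in~\eqref{eq:basic}. Next fix a power of two $r\geq4$, large in terms of $c$ and
$\eps$ as specified in Lemma~\ref{lem:gap}. Take $q$ and $\delta$ from
Lemma~\ref{lem:match}. Put $h_i=20q^r(r/2)^i$, and let $I$ be least with
$h_I\geq L^c$. Let $\gamma=20$ if $e=2$, and $\gamma=L$ if $e=3$. Define
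\[
 \Lambda=L^{3c}\gamma^{2\ell+2},\quad a_i=L^c\Lambda^i,\quad
 b_i=a_i\gamma^{2\ell+2},\quad T_0=0,\quad T_i=\Lambda^i\ \ (i\geq1).
\]
For all large $\ell$ and all $i$,
\begin{equation}\label{eq:large}
 h_I\leq rL^c,\qquad T_i+1600h_Ib_i<T_{i+1},\qquad
 256b_i\leq\delta a_{i+1},\qquad16r\leq\delta a_0.
\end{equation}
We run the following recursive construction for every block that
satisfies~\eqref{eq:large} and every $\xi\in2^N$. It does not depend on $A$.

\smallskip
\noindent\emph{Weights.} For $\tau\in2^{\leq L}$, let $f(\tau)$ approximate
$2^{D(\xi\tau)-\beta}$ from below. Start with $f=0$, and at each step increase
one value by a positive rational that is at most $1$, in such a way that the true
values are reached after finitely many steps. If a step would make $\|f\|>1$,
halt instead. Quantities defined from $f$ change with it. Put
\[
 v_i=\min\{f,T_{i+1}\}-\min\{f,T_i\},\qquad
 w_i=\sum_{k\geq i}2^{i-k}v_k,\qquad v_{-1}=0.
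\]
Each $w_i$ is a nondecreasing $1$-Lipschitz function of $f$, and it vanishes
exactly when $f\leq T_i$. Moreover $v_i\leq w_i\leq f$, $w_{i+1}\leq2w_i$, and
$\sum_iw_i\leq2f$. By~\eqref{eq:large},
\begin{equation}\label{eq:cap}
 w_i(\tau)\leq1600h_Ib_i\quad\Longrightarrow\quad
 f(\tau)\leq T_i+w_i(\tau)<T_{i+1}.
\end{equation}

\smallskip
\noindent\emph{Processes.} Take a forest of $h_0$ copies of $2^{\leq L}$, and
call its nodes \emph{hosts}. A host has the length and weights of the word that
it copies, and it stands for that word in concatenations. Order the leaves of the
forest so that the leaves of each host are consecutive.

A \emph{process $P$ of depth $i\leq I$} consists of a word $\pi$, its
\emph{root}, and a set $S$ of $h_i2^{L-|\pi|}$ leaves of the forest. The
\emph{hosts of $P$} are the hosts of length at least $|\pi|$ that have a leaf in
$S$. Identify the leaves of $\pi$ with $2^m$, where $m=L-|\pi|$, and take the
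automorphisms of Lemma~\ref{lem:match}. Cut $S$ into consecutive \emph{groups} of
$h_i/q^r$ leaves, and label the groups by the cells in lexicographic order. For
$\sigma\succeq\pi$, let $H_P(\sigma)$ be the set of hosts of length $|\sigma|$
that have a leaf in a group labelled by a cell of a leaf of $\sigma$. Then:
\begin{enumerate}
\item[(H1)] $|H_P(\sigma)|\geq h_i$;
\item[(H2)] each host of $P$ lies in $H_P(\sigma)$ for at least one and at most
$2r$ words $\sigma$;
\item[(H3)] the hosts in $H_P(\sigma)$ together have at most
$1.1\,rh_i2^{L-|\sigma|}$ leaves in $S$.
\end{enumerate}
Indeed, fix a length $n\geq|\pi|$. The cells $(\alpha,z)$ with $\alpha$ and the
first $n-|\pi|$ bits of $z$ fixed label an interval of $S$ with
$(h_i/q^r)2^{L-n}\geq20\cdot2^{L-n}$ leaves. These intervals partition $S$.
Since the $\phi_a$ are tree automorphisms, each word of length $n$ uses between
$q^r$ and $rq^r$ whole intervals, and each interval is used by between $1$ and
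$r$ words. A host of length $n$ has at most $2^{L-n}$ leaves in $S$, and they are
consecutive. The three properties follow.

Define
\begin{gather*}
 w_P(\sigma)=\frac1{h_i}\sum_{\rho\in H_P(\sigma)}w_i(\rho),\qquad
 F_P(x)=\sum_{\pi\preceq\sigma\preceq x}w_P(\sigma),\\
 M_P=\sum_{\rho\text{ a host of }P}2^{-|\rho|}w_i(\rho).
\end{gather*}
Each value of $F_P$ increases by at most $h_0/h_i\leq1$ in a step. By (H2),
\begin{equation}\label{eq:mass}
 2^{-|\pi|}F_P[\pi]=\|w_P\|\leq2rM_P/h_i.
\end{equation}
The active, current and stopping words of $P$ are those of
Section~\ref{sec:trees} for $F=F_P$ and $a=a_i$, counted from the creation of $P$.

\smallskip
\noindent\emph{Step instructions.} Initially there is one live process. It has
depth $0$, empty root, and all the leaves of the forest. After each increase of
$f$, visit the live processes in order of depth. For $P=(\pi,S)$ of depth $i$, do
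the following.
\begin{enumerate}
\item Update the active words of $P$. Discard each child of $P$ whose root is no
longer current, together with all its descendants. Discarded processes are not
live and are never visited again.
\item Continue the assignment of Lemma~\ref{lem:match}, where $W$ is the set of
leaves of $\pi$ that extend an active word.
\item If $i<I$, create a child for each stopping word $\sigma$ that has just
appeared, as follows. Let $G$ be the union of the groups whose cells are assigned
to fresh leaves of $\sigma$. Call a leaf in $G$ \emph{safe} if, for each of its
prefixes $\rho$ with $|\rho|\geq|\sigma|$, more than half of the leaves of $\rho$
in $S$ belong to $G$. The child $Q$ has depth $i+1$, root $\sigma$, and the first
$h_{i+1}2^{L-|\sigma|}$ safe leaves. Its \emph{threshold} is $t_Q=t(\sigma)$.
\end{enumerate}
The initial process has threshold $0$. A process is \emph{live at} a step if it
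is live when that step ends.

\smallskip
\noindent\emph{Payments.} A process $P$ of depth $i$ pays each word $\sigma$
extending its root the amount
\begin{equation}\label{eq:pay}
 \frac{t_P}{2L}+\sum_{\rho\in H_P(\sigma)}\bigl(v_{i-1}(\rho)+v_i(\rho)\bigr).
\end{equation}
If $i=I$, it also pays $h_Iw_P(\sigma)$ to each such $\sigma$, and a further
$h_It(\sigma)$ to each of its stopping words. These amounts are kept up to date
while $P$ is live, and they are frozen at the last step at which it is live. Let
$g(\sigma)$ be the final total paid to $\sigma$ by all processes. It is
left-r.e., uniformly in $\xi$ and $\sigma$.

\subsection{Verification}

Implied constants never depend on the block or on the words involved. Those in
$O(\ell)$, $O(I\ell)$ and $O(I\ell^{e-1})$ are also independent of $r$. Bounds of
these three kinds are asserted for large $\ell$, so they absorb additive
constants.

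\begin{lemma}\label{lem:feasible}
The instructions can always be carried out. Every process $P=(\pi,S)$ of depth
$i$ has $F_P=0$ when created, and $F_P[\pi]\leq\delta a_i/8$ while it is live.
When a child $Q$ of $P$ with root $\sigma$ is created,
\begin{gather}
 f(\rho)\leq T_i+1600h_it_Q<T_{i+1}\quad\text{for every host $\rho$ of $Q$},
 \label{eq:birth}\\
 \sum_{\rho\text{ a host of }Q}2^{-|\rho|}w_i(\rho)
 \leq1600h_it_Q2^{-|\sigma|}.\label{eq:old}
\end{gather}
\end{lemma}

\begin{proof}
We use induction on the step and, within a step, on the depth. The initial
process has $M_P\leq h_0$, so $F_P[\pi]\leq2r\leq\delta a_0/8$. Now suppose that
$F_P[\pi]\leq\delta a_i/8$ when $P$ is visited. By Lemma~\ref{lem:stop}(1),
Lemma~\ref{lem:match} applies.

Consider a new stopping word $\sigma$. Let $V\supseteq G$ be the set of leaves in
$S$ of the hosts in $H_P(\sigma)$. By Lemmas~\ref{lem:match}
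and~\ref{lem:stop}(3), $|G|\geq0.81\,rh_i2^{L-|\sigma|}$. The leaves in $V$ that
are not safe are covered by pairwise incomparable hosts of length at least
$|\sigma|$, each having at least half of its $S$-leaves in $V\setminus G$. So
there are at most $2|V\setminus G|$ of them. By (H3), the number of safe leaves
is at least
\[
 2|G|-|V|\geq0.52\,rh_i2^{L-|\sigma|}\geq h_{i+1}2^{L-|\sigma|}.
\]
Thus $Q$ exists.

Let $U$ be the set of words $\tau\succeq\sigma$ that are prefixes of fresh leaves
of $\sigma$. Every host of $Q$ lies in $H_P(\tau)$ for some $\tau\in U$. Hence, at
every step,
\begin{equation}\label{eq:transfer}
 \sum_{\rho\text{ a host of }Q}2^{-|\rho|}w_i(\rho)
 \leq h_i\sum_{\tau\in U}2^{-|\tau|}w_P(\tau).
\end{equation}
When $Q$ is created, the sum of $w_P$ along any branch of $U$ is at most
$1600t_Q$. Averaging over the leaves of $\sigma$ gives~\eqref{eq:old}. It also
follows that each host $\rho$ of $Q$ then has $w_i(\rho)\leq1600h_it_Q$, so
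\eqref{eq:cap} gives~\eqref{eq:birth}. In particular $F_Q=0$ at that step.

As long as $Q$ has not been discarded, $\sigma$ is current, so
$F_P[\sigma]\leq4b_i$ by Lemma~\ref{lem:stop}(2). From $w_{i+1}\leq2w_i$
and~\eqref{eq:transfer} we get $M_Q\leq8h_ib_i2^{-|\sigma|}$. Now
\eqref{eq:mass} and~\eqref{eq:large} give
$F_Q[\sigma]\leq32b_i\leq\delta a_{i+1}/8$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Two processes of the same depth that are live at the same step have no common
host. Neither do two children of one process that have the same threshold.
\end{lemma}

\begin{proof}
Consider two children of one process that are live at the same step or have the
same threshold. Their roots have no fresh leaf in common, so their sets $G$ are
disjoint. A common host would have more than half of its $S$-leaves in each of
these sets, which is impossible. Every host of a child is a host of its parent, so
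the first assertion follows by induction on the depth.
\end{proof}

\begin{lemma}\label{lem:cost}
We have $\|g\|=O(\|f\|)$, where $f$ takes its final values. Consequently,
whenever $g(\sigma)>0$,
\begin{equation}\label{eq:credit}
 D(\xi\sigma)\geq\beta+\log g(\sigma)-O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_i$ be the final value of $\sum_\rho2^{-|\rho|}w_i(\rho)$, summed over
the forest. Then $\sum_i\mu_i\leq2h_0\|f\|$. Evaluate each $M_P$ at the last step
at which $P$ is live. Suppose that $P$ has depth $i$ and that a host $\rho$
contributes a positive amount to $M_P$. When $P$ was created, $f(\rho)\leq T_i$.
So $P$ was live at the step when $f(\rho)$ first exceeded $T_i$. By
Lemma~\ref{lem:disjoint}, $\rho$ contributes to no other process of depth $i$.
Thus
\begin{equation}\label{eq:sumM}
 \sum_{P\text{ of depth }i}M_P\leq\mu_i.
\end{equation}
With Lemma~\ref{lem:stop}(4) and~\eqref{eq:mass}, this gives
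\begin{equation}\label{eq:sumt}
 h_i\sum_{P\text{ of depth }i}\ \sum_{\sigma\text{ a stopping word of }P}
 t(\sigma)2^{-|\sigma|}\leq64r\mu_i.
\end{equation}
By \eqref{eq:mass}, \eqref{eq:sumM} and~\eqref{eq:sumt}, the extra payments at
depth $I$ contribute $O(\mu_I)$ to $\|g\|$.

By (H2), the payments~\eqref{eq:pay} of a process $P$ of depth $i$ with root $\pi$
contribute at most
\[
 2rM_P+t_P2^{-|\pi|}+2r\sum_{\rho\text{ a host of }P}2^{-|\rho|}v_{i-1}(\rho).
\]
Sum this over the processes of depth $i$. The first terms give $O(\mu_i)$. The
other terms vanish if $i=0$, so let $i\geq1$. The second terms give
$O(\mu_{i-1})$ by~\eqref{eq:sumt}. In the third terms, split $v_{i-1}(\rho)$ into
its value at the creation of $P$ and its later increases while $P$ is live. The
values at creation give $O(\mu_{i-1})$ by~\eqref{eq:old} and~\eqref{eq:sumt}. By
Lemma~\ref{lem:disjoint}, each increase at a host is counted for at most one $P$,
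so the increases also give $O(\mu_{i-1})$. Summing over $i$ proves
$\|g\|=O(\|f\|)$.

Now display the dependence on $\xi$, and sum over all blocks and all $\xi$. Each
word has the form $\xi\tau$, with $\xi\in2^{N_j}$ and $|\tau|\leq L_j$, for at
most two values of $j$. Hence
\[
 \sum_{\xi,\sigma}2^{\beta-|\xi\sigma|}g^\xi(\sigma)
 =O\Bigl(\sum_\xi2^{\beta-|\xi|}\|f^\xi\|\Bigr)
 =O\Bigl(\sum_{\xi,\tau}2^{-K(\xi\tau)}\Bigr)=O(1).
\]
The coding theorem gives~\eqref{eq:credit}.
\end{proof}

For the next two lemmas, let $\ell$ be sufficiently large, and let $\xi\in2^N$
and $x\in2^L$ satisfy
\begin{equation}\label{eq:bad}
 D(\xi)\leq\beta-\ell,\qquad D(\xi x)>2\beta.
\end{equation}
The coding theorem, applied to $\xi\mapsto\sum_{|\tau|\leq L}2^{-K(\xi\tau)}$ on
words of the lengths $N_j$, shows that the true weights have norm
$O(2^{D(\xi)-\beta})$. This is less than $1$. So the construction is never halted,
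and in the end $f(\tau)=2^{D(\xi\tau)-\beta}$. From now on we use final values
unless a step is specified.

\begin{lemma}\label{lem:gap}
If $r$ is large enough in terms of $c$ and $\eps$, there are $\sigma\prec x$ and
$\rho\in2^{|\sigma|}$ such that
\begin{enumerate}
\item $K(\xi\sigma_n)\leq K(\xi\rho_n)+O(1)$ for all $n\leq|\sigma|$;
\item $D(\xi\rho)\leq D(\xi\sigma)-c\ell+O(1)$;
\item $D(\xi\sigma)\leq3\beta/2$;
\item $K(x\mid\xi\rho)\leq L-|\rho|-2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The processes that are live at the end and whose roots are prefixes of $x$ form a
chain $P_0,\ldots,P_m$, in which $P_{i+1}$ is a child of $P_i$. If $x$ extends a
current word of $P_m$, then $m=I$, and we let $\sigma$ be that word. Otherwise let
$\sigma=x$.

Take any $\rho\in H_{P_m}(\sigma)$. For $i<m$, the host $\rho$ has a leaf in the
set $G$ from which $P_{i+1}$ was created. It follows that, for every $i\leq m$,
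\begin{equation}\label{eq:path}
 \rho_n\in H_{P_i}(\sigma_n)
\end{equation}
for all $n$ from the length of the root of $P_i$ up to the length of the root of
$P_{i+1}$, or up to $|\sigma|$ if $i=m$. These ranges cover $[0,|\sigma|]$. For
such $i$ and $n$, the word $\sigma_n$ has no active proper prefix in $P_i$. So
$w_{P_i}(\sigma_n)\leq F_{P_i}[\sigma_n]\leq4b_i$, and~\eqref{eq:cap} gives
\begin{equation}\label{eq:pathcap}
 f(\rho_n)\leq T_i+w_i(\rho_n)<T_{i+1}.
\end{equation}
If $i\geq1$, then $t_{P_i}/2L\geq T_{i-1}$. Thus, for every $i$, the
payment~\eqref{eq:pay} shows that $f(\rho_n)\leq g(\sigma_n)$. Now
\eqref{eq:credit} gives (1).

A process has at most one child with a given root. So from $\xi\sigma$ and the
lengths of the roots of $P_1,\ldots,P_m$, we can find $P_m$ by running the
construction, and then find the first member $\rho'$ of $H_{P_m}(\sigma)$.
Applying~\eqref{eq:pathcap} to $\rho'$, we obtain
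\begin{equation}\label{eq:sigma}
 D(\xi\sigma)\leq D(\xi\rho')+O(I\ell)\leq\beta+\log T_{I+1}+O(I\ell)
 \leq\beta+O(I\ell^{e-1}).
\end{equation}
In the other direction, suppose that we know $\xi$, the host $\rho$, and the
lengths of the roots. Once $P_i$ is known, \eqref{eq:path} and (H2) leave at most
$2r$ possibilities for the next root, or for $\sigma$ if $i=m$. Hence
$K(\sigma\mid\xi\rho)=O(I\ell)$. By \eqref{eq:basic}, \eqref{eq:bad}
and~\eqref{eq:sigma},
\begin{equation}\label{eq:program}
\begin{aligned}
 K(x\mid\xi\rho)&\leq K(\xi x)-K(\xi\sigma)+O(I\ell)\\
 &\leq L-|\rho|-\beta+O(I\ell^{e-1}).
\end{aligned}
\end{equation}

Since $I\leq c\ell/\log(r/2)+1$, we can choose $r$ so that the final error terms
in~\eqref{eq:sigma} and~\eqref{eq:program} are at most $\beta/2$ for all large
$\ell$. This proves (3) and (4). By (3) and~\eqref{eq:bad}, $\sigma\neq x$. So
$m=I$, and $\sigma$ is a stopping word of $P_I$.

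Finally, by (H1), we can choose $\rho\in H_{P_I}(\sigma)$ with
$w_I(\rho)\leq w_{P_I}(\sigma)$. Since $T_I\leq t(\sigma)$, the extra payments at
depth $I$ and~\eqref{eq:pathcap} give
\[
 L^cf(\rho)\leq h_I\bigl(t(\sigma)+w_{P_I}(\sigma)\bigr)\leq g(\sigma).
\]
Now (2) follows from~\eqref{eq:credit}.
\end{proof}

\begin{lemma}\label{lem:repair}
There is $y\in2^L$ ending in $1^\ell$ such that $D(\xi y)\leq2\beta$, a fixed
partial recursive function maps $(\xi,y)$ to $x$, and
\[
 K(\xi x_n)\leq K(\xi y_n)+O(1)\qquad(n\leq L).
\]
\end{lemma}

\begin{proof}
Take $\sigma$ and $\rho$ from Lemma~\ref{lem:gap}. Let $p$ be a shortest
prefix-free program for $x$ given $\xi\rho$, and let $s$ be the $\ell$-bit binary
representation of $|\rho|$. By Lemma~\ref{lem:gap}(4), we can form a word
\[
 y=\rho\,p\,z\,s\,1^\ell
\]
of length $L$, where $z$ is chosen with $K(z\mid\xi\rho p)\geq|z|$. To recover
$x$, read $s$, and run the conditional machine on the bits that follow $\rho$,
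with condition $\xi\rho$.

Since $p$ is shortest, $K(p\mid\xi\rho)\geq|p|-O(1)$. So~\eqref{eq:basic} gives
$D(\xi y)\leq D(\xi\rho)+O(\ell)$. This is at most $2\beta$ by parts (2) and (3)
of Lemma~\ref{lem:gap}. Part (1) gives the required comparison for $n\leq|\rho|$.
For $|\rho|\leq n\leq L$, \eqref{eq:basic} and part (2) give
\begin{equation}\label{eq:tail}
\begin{aligned}
 D(\xi y_n)\leq D(\xi y)+O(\ell)&\leq D(\xi\sigma)-c\ell+O(\ell)\\
 &\leq D(\xi x_n)-c\ell+O(\ell)\leq D(\xi x_n)-2c_0\ell.
\end{aligned}
\end{equation}
The last inequality holds by the choice of $c$, because the implied constants here
come only from~\eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue for both values of $e$. Consider the sequences in which no block $j$ ends
in $1^{\ell_j}$. They form a closed class of measure at least
$1-\sum_{j\geq1}2^{-\ell_j}>1/2$. Fair-coin measure conditioned on this class is a
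product of uniform distributions on the blocks, so it is recursive. By
Lemma~\ref{lem:interval}, the class contains a sequence $X$ with $A\leq_KX$,
$A\leq_CX$ and $A\leq_TX$.

Fix a large $j_0$, and let $B_{N_{j_0}}$ be any word of length $N_{j_0}$ and
deficiency at most $0$. Suppose that $j\geq j_0$ and that $\xi=B_{N_j}$ satisfies
$D(\xi)\leq\beta_j-\ell_j$. Let $x$ be block $j$ of $X$. If
$D(\xi x)\leq2\beta_j$, put $y=x$. Otherwise take $y$ from
Lemma~\ref{lem:repair}. Set $B_{N_{j+1}}=\xi y$. In both cases
\[
 D(B_{N_{j+1}})\leq2\beta_j\leq\beta_{j+1}-\ell_{j+1},
\]
so the induction continues.

Let $j\geq j_0$ and $N_j\leq n<N_{j+1}$. Then $n\geq L_{j-1}$, so
$\ell_j\leq2\log n$. By~\eqref{eq:basic},
\[
 D(B_n)\leq2\beta_j+O(\ell_j)\leq0.8\,\eps\log^en+O(\log n)
 \leq\eps\log^en+O(1).
\]

For $j\geq j_0$, block $j$ of $B$ ends in $1^{\ell_j}$ exactly when it came from
Lemma~\ref{lem:repair}. Decoding the blocks in turn therefore gives a partial
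recursive function that maps $B_{N_j}$ to $X_{N_j}$ for all $j\geq j_0$. In
particular $X\leq_TB$. With $\xi,x,y$ as above and $k<L_j$, this decoding also
yields $X_{N_j+k}$ from $\xi x_k$. Hence
\begin{equation}\label{eq:final}
 K(X_{N_j+k})\leq K(\xi x_k)+O(1)\leq K(\xi y_k)+O(1)=K(B_{N_j+k})+O(1),
\end{equation}
with constants independent of $j$ and $k$. Thus $A\leq_KX\leq_KB$ and
$A\leq_TB$. The case $e=2$ is the theorem.
\end{proof}

\section{Consequences and further questions}\label{sec:further}

\subsection{Consequences of small deficiency}

Wang~\cite[Proposition~7.2]{Wang} deduced from Zhao's theorem that a sequence $Y$
with $\limsup_nK(Y_n)/n<1$ has a common $K$-upper bound with every sequence. A
much weaker hypothesis now suffices.

\begin{corollary}
If $K(Y_n)\leq n-\eps\log^2n+O(1)$ for some $\eps>0$, then $Y$ has a common
$K$-upper bound with every $A\in\Cantor$.
\end{corollary}

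\begin{proof}
The sequence $B$ of Theorem~\ref{thm:main} bounds both.
\end{proof}

The next statement strengthens the law of large numbers and the strict Kurtz
random upper bounds obtained in~\cite[Section~4.1]{Zhao}.

\begin{corollary}
For every $A\in\Cantor$ and $\eps>0$, there is a Kurtz random $R>_KA$ such that
$D(R_n)\leq\eps\log^2n+O(1)$ and, for all large $n$,
\[
 \Bigl|\sum_{i<n}R(i)-\frac n2\Bigr|\leq\sqrt{\eps n}\,\log n.
\]
\end{corollary}

\begin{proof}
We may assume that $\eps$ is rational. Take $A'>_KA$ by~\cite{Liu}, and take
$B\geq_KA'$ from Theorem~\ref{thm:main}. Every sequence has a Kurtz random
$K$-upper bound~\cite[Theorem~2.1]{Zhao}; let $R$ be one for $B$. Then $R$ inherits
the deficiency bound. By Hoeffding's inequality, the words of length $n$ that
violate the displayed estimate form a fraction at most $2\exp(-2\eps\log^2n)$ of
all words. They therefore have deficiency at least $2\eps\log^2n-O(\log n)$.
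\end{proof}

\subsection{The question of a 1-random upper bound}

Our bound has two logarithmic factors with different origins. One is the number of
thresholds in Lemma~\ref{lem:stop}. The other is the depth $I$ needed to open a gap
of $c\ell$ bits. A proof of~\eqref{eq:question} along these lines would have to
remove both, and we do not know how to remove either.

\begin{question}
Does every $K$-degree have an upper bound $B$ with $K(B_n)\geq n-O(\log n)$?
\end{question}

\subsection{Plain complexity}

When $e=3$, consecutive thresholds differ by a factor $L^2$. The length of a
shortest plain program then gives the weight of a host accurately enough to
identify the process that uses it.

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Let $e=3$, so that $\gamma=L$, and take $B$ from the proof of
Theorem~\ref{thm:main}. Only $A\leq_CB$ remains to be shown. It is enough to prove
\begin{equation}\label{eq:plain}
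 C(\xi\sigma_n)\leq C(\xi\rho_n)+O(1)\qquad(n\leq|\sigma|)
\end{equation}
in Lemma~\ref{lem:gap}. Indeed, \eqref{eq:tail} and~\eqref{eq:basic} handle the
rest of a repaired block, and then~\eqref{eq:final} holds with $C$ in place of $K$.

Fix $n$, take $P_i$ as in~\eqref{eq:path}, and let $\tau$ be the host $\rho_n$. A
shortest plain program for $\xi\tau$, with $O(1)$ further bits, determines $\xi$,
the host $\tau$, and the number
\[
 E=2^{|\xi\tau|-C(\xi\tau)-\beta},\qquad\text{which satisfies}\qquad
 L^{-c_0}E\leq f(\tau)\leq L^{c_0}E.
\]
If $O(1)$ more bits let us find $P_i$, then (H2) gives~\eqref{eq:plain}. This is so
when $i=0$. Let $i\geq1$ and put $t=t_{P_i}$.

Suppose first that $f(\tau)\leq tL^{-c}$. Then
$g(\sigma_n)\geq t/2L\geq L^{c-1}f(\tau)/2$. By~\eqref{eq:credit},
$K(\xi\sigma_n)\leq K(\xi\tau)-(c-1)\ell+O(1)$. Since $c\geq2c_0+2$, this
implies~\eqref{eq:plain}.

Otherwise $\Lambda^{i-1}\leq tL^{-c}<f(\tau)<\Lambda^{i+1}$
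by~\eqref{eq:pathcap}, so $E$ leaves only $O(1)$ possibilities for $i$. Given $i$,
run the construction to the step at which the weight of $\tau$ first exceeds
$T_{i-1}$. The process $P_{i-1}$ was created before that step and is never
discarded. By Lemma~\ref{lem:disjoint}, it is the only process of depth $i-1$ that
is then live and has $\tau$ as a host. So we can find $P_{i-1}$. One more bit tells
us which of the following two cases holds.

If $t\geq L^{-2c}E$, then $t\in[L^{-2c}E,L^{2c}E]$. This interval contains $O(1)$
of the thresholds used by $P_{i-1}$. Given $t$, wait until $P_{i-1}$ creates a child
with threshold $t$ that has $\tau$ as a host. By Lemma~\ref{lem:disjoint}, this
child is $P_i$.

If $t<L^{-2c}E$, then by~\eqref{eq:birth} and~\eqref{eq:large} the weight of $\tau$
at the creation of $P_i$ was at most $1601rL^ct$. This is less than $L^{-c_0-1}E$
for large $\ell$. The final weight is at least $L^{-c_0}E$. Run the construction to
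the step at which the weight first exceeds $L^{-c_0-1}E$. Then $P_i$ is the only
live process of depth $i$ that has $\tau$ as a host. This proves~\eqref{eq:plain}
in all cases.
\end{proof}

\end{document}
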